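\documentclass{elsart}
\usepackage{amsmath,amssymb}
\providecommand{\ee}{\mathrm{e}}
\providecommand{\dd}{\mathrm{d}}

\begin{document}

\begin{frontmatter}
\title{Deterministic walks in random networks: tail and scaling of the cycle distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ``tourist'' moves among random sites in $d$ dimensions, always stepping to the
closest site absent from its memory of $\tau$ steps, and ends on a cycle of period $p$.
Simulations have suggested that the period distribution $P_\tau(p)$ is a power law
$p^{-\alpha}$ with a Gaussian cutoff, that it scales with $p/\tau$, and that
$\alpha\to1$ as $d\to\infty$. We treat the infinite Poisson landscape rigorously.
For every $d\ge2$ and $\tau\ge1$ the tail lies between two exponentials, so the cutoff
is not Gaussian. For $d\to\infty$ and any memory $\tau=\ee^{o(d)}$ we obtain the
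asymptotic density of cycles in closed form, prefactor included. For $\tau\gg d$ this
proves the scaling law, in the form $\tau P_\tau(p)\sim(d/2)(p/\tau)^{-1-d/2}$ for all
periods up to $\tau^{2-\varepsilon}$. The exponent is thus $1+d/2$, and the cycle
distribution of the infinite landscape does not approach that of the random link network.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Many networks come with a ranking: each word has a first and a second synonym, each
image a most similar image. A simple way to examine such a network is to release a
walker that follows the ranking and to record where it gets stuck. This has been
done for thesauri \cite{kinouchi}, for word senses \cite{silva} and for the
classification of networks \cite{goncalves}. To interpret the outcome, one needs to know
what the same walker does among points placed at random.

Consider the ``tourist'' of Ref.~\cite{lima}, who moves to the closest site other than
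those of its last $\tau$ steps. Without memory it ends up oscillating between two
mutual nearest neighbors. With memory it can end on a cycle of period
$p\ge\tau+2$. From simulations, Kinouchi et al.\ \cite{kinouchi} proposed that the
fraction of cycles of period $p$ has the tail
\begin{equation}
P_\tau(p)\propto p^{-\alpha}\,\ee^{-(p/p_0)^2},\qquad p_0\propto\tau,\qquad
\tau P_\tau(p)=G(p/\tau),
\label{eq:fit}
\end{equation}
with $\alpha\approx2.6$ in the plane. They also proposed that $\alpha$ decreases to $1$
as $d\to\infty$, the value for the random link network, whose distances are independent.

Analytical results have been obtained for $\tau=0$ \cite{cox,tm05}, for $d=1$
\cite{tgm07}, and for the random link network with $\tau=1$ \cite{tm08}. We know of none
for the periods of a Euclidean walk with $\tau\ge1$ and $d\ge2$. The closest rigorous
work concerns walks without memory. Le Stum \cite{lestum}, building on Ref.~\cite{cdl},
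proved that the walk to the $k$th neighbor gets trapped. Basdevant, Coupier,
Gou\'er\'e and Th\'eret \cite{bcgt} proved an exponential upper bound for the number of
visited sites when the rank of each step is an independent bounded random variable.

Our main result is a derivation of the cycle distribution in high dimension, for every
memory that is subexponential in $d$. It establishes the scaling with $p/\tau$ and
identifies the function $G$. In Section~\ref{sec:walks} we first show that in each fixed
dimension, including $d=2$, the far tail is exponential, and then state the high
dimensional law. In Section~\ref{sec:simple} we count the cycles that visit each of their
sites once. Here we use the familiar fact that high dimensional balls hardly overlap
\cite{hm,kmn}, and the exponent $1+d/2$ emerges as that of ideal polymer rings \cite{js}.
Since these cycles are extremely rare, it is not enough to know that a typical trajectory
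resembles a random walk. In Section~\ref{sec:other} we prove that all other cycles are
rarer still. Section~\ref{sec:conclusion} says what remains open.

\section{Deterministic Walks}
\label{sec:walks}

Let $\mu$ be Lebesgue measure on $\mathbb R^d$, rescaled so that the open ball $B(x,r)$
has measure $r^d$. The sites form a Poisson process of intensity $\mu$, which is the
$N\to\infty$ limit of $N$ uniform points. The position $X_{n+1}$ is the site closest to
$X_n$ other than $X_n,\dots,X_{n-\tau}$, and the memory is initially empty. Throughout,
\[
\tau\ge1,\qquad g=\tau+2 .
\]
Two visits to a site are at least $g$ steps apart, and each step leads to one of the
$\tau+1$ nearest neighbors. The ball $B(X_n,|X_{n+1}-X_n|)$, which we say is \emph{swept}
by the step, contains only remembered sites. A \emph{state}, that is, $\tau+1$ consecutive
positions, determines the future. At most $g^g$ states begin at a given site.

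A \emph{cycle} is a periodic sequence obeying the rule, taken up to a time shift. Opposite
orientations count as different cycles, and $p$ is the minimal period. A cycle is
\emph{simple} if it has $p$ distinct sites, which is automatic for $p<2g$. It is an
\emph{attractor} if the walk from some site reaches it. As in Ref.~\cite{kinouchi},
$D_\tau(p)$ is the mean number per site of attractors of period $p$,
$P_\tau(p)=D_\tau(p)/\sum_{p'}D_\tau(p')$, and $P_A(p)$ is the probability that the walk
from a typical site ends with period $p$.

``Density'' always means mean number per site. By the Mecke formula \cite{lp}, the density
of tuples of distinct sites with a translation invariant property is the integral, over
$\mu(\dd x_1)\cdots\mu(\dd x_{q-1})$, of the probability that the property holds after
$x_0=0,x_1,\dots,x_{q-1}$ are added to the landscape.

Take a polygon $x_0,\dots,x_{p-1},x_p=x_0$ with $p\ge g$, in which every diagonal is longer
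than every side. If the balls $B(x_i,|x_{i+1}-x_i|)$ contain no further sites, a walker
released at the beginning of the shortest side follows the polygon forever. Hence, for any
set $\mathcal A$ of such polygons, the density $D^{\rm s}_\tau(p)$ of simple attractors
satisfies
\begin{equation}
p\,D^{\rm s}_\tau(p)\ge\int_{\mathcal A}\prod_{i=0}^{p-1}f(x_{i+1}-x_i)\,\dd\mu^{p-1},
\qquad f(x)=\ee^{-|x|^d}.
\label{eq:polygon}
\end{equation}
Note that $f$ is a probability density with respect to $\mu$.

\subsection{Walks in fixed dimension}

\textbf{Theorem 1.} \emph{For $d\ge2$ and $\tau\ge1$ the walk almost surely reaches a cycle.
There are $c,C>0$, depending on $d$ and $\tau$, such that for all $p\ge\tau+2$}
\begin{equation}
\ee^{-Cp}\le D_\tau(p)\le P_A(p)\le C\ee^{-cp}.
\label{eq:tail}
\end{equation}

Bounds of the same form follow for $P_\tau(p)$. Thus neither the Gaussian cutoff in
Eq.~(\ref{eq:fit}) nor the pure power law of Ref.~\cite{lima} describes the far tail.
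Also, no finite $\tau$ produces the percolating regime asked about in
Refs.~\cite{kinouchi,lima}. For the upper bound we use isolated clusters as traps, as
Ref.~\cite{bcgt} does, with a martingale estimate in place of its renormalization.

\emph{Proof.} Take a planar regular $p$-gon of unit side and move each vertex except $x_0$ by
at most $1/20$. Sides are at most $1.1$ and diagonals at least $\sqrt2-0.1$, so
Eq.~(\ref{eq:polygon}) gives $pD_\tau(p)\ge20^{-dp}\exp(-1.1^dp)$. The middle inequality
holds because attractors have disjoint, nonempty basins.

For the upper bound, reveal the landscape by growing each swept ball continuously, and use
the total measure $v$ revealed so far as a clock. The unrevealed region remains Poisson
\cite{zuyev}, so new sites are discovered at unit rate while the clock runs. Tile space by
cubes of diameter $\eta=1/40$. When a location is first revealed, \emph{mark} it if it is
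within $4\eta$ of a previously known site, or if more than a fraction $1-\eta$ of its cube is
already revealed. Up to the $n$th discovery, and while $v\le2n$, the marked measure $m_v$ obeys
\[
m_v\le n(4\eta)^d+2n\eta/(1-\eta)\le n/10 .
\]
If $N_v$ counts marked discoveries, $\exp[N_v-(\ee-1)m_v]$ is a martingale. So the
probability of $n/2$ or more marked discoveries in this period is at most $\ee^{-n/4}$. By the
Poisson tail bound, so is the probability that the $n$th discovery occurs after $v=2n$.

At an unmarked discovery $z$, with conditional probability at least some $\kappa(d,\tau)>0$,
the ball $B(z,4\eta)$ contains exactly $\tau+1$ other sites, all in the unrevealed part of the
cube of $z$. The walker never leaves this cluster, so $z$ is its last unmarked discovery. The
probability of $n$ discoveries is therefore at most $2\ee^{-n/4}+(1-\kappa)^{n/2-1}$.
Counting states shows that transient plus period is at most $g^g$ times the number of visited
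sites. Both thus have exponential tails. $\square$

\subsection{High dimensional walks}

For $p\ge3$ define
\begin{gather}
\Lambda(p)=\frac{a_p}{p\sqrt{\pi d}}\;\lambda_p^{d/2},\qquad
\lambda_p=\frac{p^{\,p-2}}{(p-1)^{p-1}},\label{eq:Lambda}\\
a_p=\Gamma\Big(2-\frac1p\Big)^{p}\Big(\frac p{p-2}\Big)^{p/2}\Big(\frac{p-2}{p-1}\Big)^{1/2}.
\end{gather}
Table~\ref{table:1} lists some values. The product $p\lambda_p$ increases from $9/4$ to $\ee$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{c|c|c}
\hline
$p$ & $\lambda_p$ & $a_p$\\
\hline
3 & $3/4$ & $\sqrt{27/2}\;\Gamma(5/3)^3$\\
4 & $16/27$ & $\sqrt{32/3}\;\Gamma(7/4)^4$\\
5 & $125/256$ & $(25\sqrt5/18)\,\Gamma(9/5)^5$\\
$p\to\infty$ & $\sim\ee/p$ & $\ee^{\gamma}$\\
\hline
\end{tabular}
\end{center}
\caption{The constants in Eq.~(\ref{eq:Lambda}); $\gamma$ is Euler's constant.}
\label{table:1}
\end{table}

\textbf{Theorem 2.} \emph{Let $d\to\infty$, with $\tau=\tau(d)\ge1$ and $\log\tau=o(d)$, and fix
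$\varepsilon>0$. Then
\begin{equation}
D_\tau(p)\sim\Lambda(p)
\label{eq:main}
\end{equation}
uniformly for $g\le p<2g$ and, if $\tau\to\infty$, uniformly for $g\le p\le\tau^{2-\varepsilon}$.
In all cases the total density of attractors is}
\begin{equation}
\sum_pD_\tau(p)\sim\sum_{p\ge g}\Lambda(p).
\label{eq:total}
\end{equation}

For example, $D_1(3)\sim\Gamma(5/3)^3\sqrt{3/(2\pi d)}\,(3/4)^{d/2}$. The memory enters only
through the smallest allowed period. The proof occupies Sections~\ref{sec:simple}
and~\ref{sec:other}.

\textbf{Corollary.} \emph{Under the same assumptions:}
\begin{enumerate}
\item[(a)] \emph{If $\tau/d\to\infty$ then, uniformly for $g\le p\le\tau^{2-\varepsilon}$,}
\begin{equation}
\tau P_\tau(p)\sim G(p/\tau),\qquad G(x)=\frac d2\,x^{-1-d/2}.
\label{eq:collapse}
\end{equation}
\item[(b)] \emph{If $\tau/d\to\theta\in(0,\infty)$, then
$P_\tau(g+j)\to(1-\ee^{-1/(2\theta)})\,\ee^{-j/(2\theta)}$ for each $j\ge0$.}
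\item[(c)] \emph{If $\tau/d\to0$, then $P_\tau(g)\to1$.}
\end{enumerate}

\emph{Proof.} Since $\log(p\lambda_p)=1+O(1/p)$, in case (a) we have
$\Lambda(p)\sim\ee^{\gamma+d/2}(\pi d)^{-1/2}p^{-1-d/2}$ uniformly for $p\ge g$. Also
$\sum_{p\ge g}p^{-1-d/2}\sim(2/d)\tau^{-d/2}$. For (b) and (c), the derivative of
$\log\lambda_p$ is $\log\frac p{p-1}-\frac2p$. It equals $-1/p+O(p^{-2})$, which gives the ratios
in (b). It is also at most $-1/(2p)$, so $\Lambda(p)/\Lambda(g)\le C(g/p)^{d/4}$, which controls
the tail of the sum in Eq.~(\ref{eq:total}). $\square$

\subsubsection{Departure from the random link behavior}

The random link network is obtained by letting $d\to\infty$ at fixed $N$. For $\tau=0$ the order
of the limits does not affect the density of cycles, which tends to $1/4$ either way
\cite{kinouchi,cox}. For $\tau=1$ the random link periods spread up to order $\sqrt N$
\cite{tm08}. By (c), if $N\to\infty$ first, almost all cycles are triangles. With memory,
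therefore, the two limits do not commute. In the infinite landscape a power law appears for
$\tau\gg d$. Its exponent grows with $d$, and it has no cutoff at periods proportional to $\tau$.

\section{Simple cycles}
\label{sec:simple}

From now on the assumptions of Theorem~2 hold and $d$ is large. Put
\begin{gather*}
\ell=(gd)^{10},\quad L=\ell^2,\quad M=\ell^4,\quad R=\ell^{1/d},\\
\delta=1/20,\quad c_0=10^{-4},\quad K=\lceil4c_0^{-1}\log g\rceil .
\end{gather*}
Then $R\to1$, $M=\ee^{o(d)}$ and $M^{O(K)}=g^{o(d)}$. Enclosing the intersection of two balls in
a ball about the midpoint of their centers gives
\begin{equation}
\mu\big(B(x,R)\cap B(y,R)\big)\le(R^2-\delta^2/4)^{d/2}\le\ee^{-c_0d}
\quad\mbox{if }|x-y|\ge\delta .
\label{eq:lens}
\end{equation}
A region of measure $v$ contains at most $n$ sites with probability at most $(1+v)^n\ee^{-v}$.
Cycles with a step longer than $R$ thus have density at most
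$g^g(1+\ell)^\tau\ee^{-\ell}=o(M^{-d})$. We discard them, so that \emph{all steps are at most $R$}.

\subsection{Closing a polygon}

Let $u_p=f^{*p}(0)$, the convolution being taken with respect to $\mu$. This is the integral in
Eq.~(\ref{eq:polygon}) extended to all polygons.

\textbf{Lemma 1.} \emph{Uniformly in $p\ge3$, $u_p\sim p\Lambda(p)$.}

\emph{Proof.} Let $\nu=d/2-1$. At wave number $\nu\sqrt w$, the characteristic function of the
uniform law on the unit sphere is
$\Omega(w)=\Gamma(\nu+1)(\nu\sqrt w/2)^{-\nu}J_\nu(\nu\sqrt w)$. Put $\sigma=\sqrt{\max(1-w,0)}$,
and define $h$ by $h(0)=0$ and $wh'(w)=(1-\sigma)/2$. For $w\le1$ this means
$h=1-\sigma+\log\frac{1+\sigma}2$. We use two classical estimates:
\begin{align*}
|\Omega(w)|&\le C\sqrt\nu\,\ee^{-\nu h(w)}&&(w>0),\\
\Omega(w)&=\sigma^{-1/2}\ee^{-\nu h(w)}\,[1+O(w/\nu)]&&(w\le0.995).
\end{align*}
The first combines Stirling's formula with $|J_\nu|\le1$ and the inequality
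$|J_\nu(\nu\sqrt w)|\le[\sqrt w\,\ee^\sigma/(1+\sigma)]^\nu$ for $w\le1$ \cite{siegel}. The second
is the Liouville--Green approximation to $W''(x)=\nu^2(1-\ee^{2x})W(x)$, with $w=\ee^{2x}$, whose
error-control function has variation $O(w/\nu)$ on $(-\infty,x]$ \cite[Ch.~6, Thm.~2.1]{olver}.

A vector with density $f$ has squared length $E^{1/(\nu+1)}$, where $E$ is a unit exponential
variable. Its characteristic function is $\varphi(w)=\langle\Omega(w')\rangle$, with
$w'=wE^{1/(\nu+1)}$. As $0\le wh'\le1/2$, we have $\ee^{\nu h(w)-\nu h(w')}\le1+E^{-1/2}$. So the
first estimate also holds for $\varphi$. If $w\le0.99$, the event $w'>0.995$ has probability
$O(w/\nu^2)$. Outside it, Taylor's formula gives
\[
\nu h(w')-\nu h(w)=\tfrac12(1-\sigma)\log E+O\big((w/\nu)(1+E)(1+\log^2E)\big),
\]
and $\sigma^{-1/2}$ changes by an error of the same order. Averaging over $E$, we get for
$w\le0.99$
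\[
\varphi(w)=b(w)\,\ee^{-\nu h(w)}[1+O(w/\nu)],\qquad
b(w)=\sigma^{-1/2}\,\Gamma\Big(\frac{1+\sigma}2\Big).
\]

Fourier inversion in polar coordinates gives
\[
u_p=\frac{d\,\nu^d}{2^{d+1}\Gamma(\nu+2)^2}\int_0^\infty\varphi(w)^pw^\nu\,\dd w ,
\]
and the prefactor is asymptotic to $(\ee/2)^{2\nu}/(8\pi)$. The function $F=\log w-ph(w)$ is
largest at $w_p=4(p-1)/p^2\le8/9$, where $\sigma=1-2/p$ and $(\ee/2)^2\ee^F=\lambda_p$. In the
variable $y=\log(w/w_p)$, for $w<1$,
\[
F_{yy}=-\frac{pw}{4\sigma}\le-\frac23\ee^y,\qquad F_{yy}\big|_{y=0}=-\frac{p-1}{p-2}.
\]
On $w\le0.99$ the factor $b^p[1+O(w/\nu)]^p$ is at most $\exp(C\ee^y)$, since $pw\le4\ee^y$.
Near $y=0$, both $p\log b$ and $F_{yy}$ have derivatives bounded independently of $p$. Laplace's
method is therefore uniform in $p$ on this range. For $w\ge0.96$ we have
$F_y\le1-0.4p\le-p/15$, so the range $w>0.99$ contributes a fraction $O(\ee^{-c\nu p})$. Hence
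\[
u_p\sim\frac{\lambda_p^{\nu}}{8\pi}\,w_p\,b(w_p)^p\sqrt{\frac{2\pi(p-2)}{\nu(p-1)}}
\sim p\Lambda(p).\qquad\square
\]

Convolutions of radially decreasing functions are radially decreasing. With $f\le1$, Lemma~1
therefore gives
\begin{equation}
\sup f^{*n}=u_n\le(\ee/n)^{d/2}\quad(n\ge1),\qquad \Lambda(p)\ge p^{-d/2}\quad(3\le p\le M).
\label{eq:sup}
\end{equation}

We also need two estimates on the $\mu^{m-1}$-measure of $m$-gons, for fixed $m\ge3$:
\begin{align}
\{\mbox{all sides}\le R\}&:\quad\mbox{at most }\ee^{o(d)}\lambda_m^{d/2},\label{eq:gauss1}\\
\{\mbox{in addition, a side}<\delta\mbox{ or a diagonal}\le R\}&:\quad
\mbox{at most }\ee^{-cd}\lambda_m^{d/2}.\label{eq:gauss2}
\end{align}
To obtain them, bound the indicator of $|x|\le R$ by
$\ee^{o(d)}\exp[-\frac{d(m-1)}{2m}(|x|^2-1)]$ for each side. The resulting Gaussian integral is
$\ee^{o(d)}\lambda_m^{d/2}$. Under the normalized Gaussian law, $x_{i+k}-x_i$ is isotropic with mean
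square $k(m-k)/(m-1)$. This is $1$ for sides and at least $4/3$ for diagonals, so the chi-square
tail bound gives Eq.~(\ref{eq:gauss2}).

\subsection{Density of simple cycles}

\textbf{Lemma 2.} \emph{Uniformly for $g\le p\le M$, $D^{\rm s}_\tau(p)\sim\Lambda(p)$.}

\emph{Lower bound.} In Eq.~(\ref{eq:polygon}) take the polygons with all sides $\le R$ and all
diagonals $>R$. Polygons with a longer side contribute at most $p\ee^{-\ell}$ to $u_p$. For $p\le9$,
short diagonals are handled by Eq.~(\ref{eq:gauss2}). For $p\ge10$, a short diagonal spanning $k$
sides, $2\le k\le p/2$, contributes at most
\[
u_{p-k}\int_{B(0,R)}f^{*k}\dd\mu\le\ell\,u_{p-k}\int_{B(0,1)}f^{*k}\dd\mu
\le\ee\,\ell\,u_{p-k}\,u_{k+1}.
\]
Now $\lambda_{k+1}\lambda_{p-k}/\lambda_p\le\lambda_{k+1}\,p/(p-k)\le125/128$, as one checks for
$k=2$, $k=3$ and $k\ge4$. There are $\ee^{o(d)}$ diagonals, so together they contribute $o(u_p)$.

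\emph{Upper bound.} The balls swept along a cycle contain no sites outside it. So
$pD^{\rm s}_\tau(p)$ is at most the integral of $\exp[-\mu(\bigcup_iB(x_i,|x_{i+1}-x_i|))]$ over
polygons with sides $\le R$. Call $x_j$ \emph{crowded} if it is within $2\delta$ of some $x_i$ with
$i<j$. By Eq.~(\ref{eq:lens}), the integrand is at most $1+o(1)$ times the product of
$f(x_{i+1}-x_i)$ over uncrowded $x_i$. Polygons with no crowded vertex thus contribute at most
$(1+o(1))u_p$.

Suppose there are $m\ge1$ crowded vertices, and tie each to one earlier vertex within $2\delta$.
There are at most $p^{2m}$ choices, and the ties form a forest. At the cost of a factor $\ell^m$,
give the steps leaving crowded vertices the uniform density on $B(0,R)$. The ends of the ties cut
the polygon into at most $2m$ arcs. By Eq.~(\ref{eq:sup}), the displacement along an arc of $n$
steps has density at most $\min\{1,(6/n)^{d/2}\}$. The longest arc has $n\ge p2^{-m}$. Complete the
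ties to a spanning tree of their ends, using arcs other than the longest. Integrate over the edges
of this tree and bound the other arcs by their suprema. Each tie gives $(2\delta)^d=10^{-d}$, so
the total is at most
\[
2\sum_{m\ge1}\big(p^2\ell\,10^{-d}\big)^m\,(6\cdot2^m/p)^{d/2}=o(p^{-d/2})=o(u_p).\qquad\square
\]

\section{Other cycles}
\label{sec:other}

It remains to bound the cycles that repeat a site and those with more than $M$ sites. We bound
all such cycles, whether or not they are attractors. A density is called \emph{negligible} if it
is at most $g^{-d+o(d)}$. Passing to subsequences, we may assume that $\tau$ is constant or tends
to infinity.

\subsection{The tree of visited sites}

Follow a cycle from a time $t_0$ and record its sites as \emph{entries} $z_0=X_{t_0},z_1,\dots$
by the following rule. When the walker arrives at an unrecorded site $X_n$, append it, with
\emph{parent} $X_{n-1}$. There is one exception: if $X_{n+1}$ is already recorded and
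$|X_{n+1}-X_{n-1}|<\delta$, the visit is \emph{skipped}. A skipped visit is followed by a recorded
site, so parents are always entries, and the entries form a tree.

A \emph{list} is an initial portion $z_0,\dots,z_{q-1}$ of such a record, with $\tau+1\le q\le M$.
Its first $\tau+1$ entries are $X_{t_0},\dots,X_{t_0+\tau}$. Hence \emph{a list determines its
cycle}, and we can bound densities of cycles by densities of lists.

An entry is a \emph{defect} if it is closer than $2\delta$ to an earlier entry, or within $R$ of two
earlier entries that are at least $\delta$ apart. It is \emph{irregular} if it is a defect or is
closer than $\delta$ to one. Non-defects are mutually $2\delta$ apart, so a list with $k$ defects
has at most $2k$ irregular entries. Two entries closer than $\delta$ are both irregular. Let $S$
consist of the irregular entries, the entries immediately following defects, and the first and last
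entries. Then $|S|\le3k+2$, and:

\begin{enumerate}
\item[(i)] If $z_j$, recorded at time $n$, is not a defect, then $z_{j+1}=X_{n+1}$. Indeed, if
$X_{n+1}$ were already recorded, then $|X_{n+1}-X_{n-1}|\ge\delta$ because $X_n$ was not skipped.
If $X_{n+1}$ were skipped, $X_{n+2}$ would be an earlier entry within $\delta$ of $z_j$. Either way
$z_j$ would be a defect. In particular, the entries are covered by $k+1$ paths of the tree.
\item[(ii)] If $z_j\notin S$, the only earlier entry within $R$ of it is its parent $z_{j-1}$. Any
other would make $z_j$ or $z_{j-1}$ a defect.
\end{enumerate}

Call $t_0$ \emph{fresh} if, among $X_{t_0-\tau},\dots,X_{t_0+\tau}$, only consecutive terms are within
$R$ of each other. Call a list \emph{tight} if it starts at a fresh time or is the complete record.

Let $U$ be the union of the balls $B(z_j,|z_{j+1}-z_j|)$ over regular $z_j$ with $j<q-1$, minus all
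points within $R$ of a defect. A skipped site is within $R$ of two entries closer than $\delta$, one
of which is a defect, so it is outside $U$. Apart from entries, $U$ can therefore contain only the
$\tau$ sites remembered at time $t_0$. For a tight list it contains at most one other site: only
$X_{t_0-1}$ is possible if $t_0$ is fresh, and none if the record is complete. By
Eq.~(\ref{eq:lens}), $\mu(U)$ differs by $o(1)$ from the sum of the measures of its balls.

The \emph{shape} of a list consists of $q$, the indices of defects and irregular entries, and the
parents. By (i), there are $M^{O(k+1)}$ shapes with $k$ defects. Given a shape, let $\mathbb P$ make
the edge vectors of the tree independent. The edge into $z_{j+1}$ has density $f$ if $z_j$ is
regular, and the at most $2k$ other edges are uniform on $B(0,R)$. Applying the Mecke formula and the
bound on the number of sites in $U$, we find for any property $\mathcal F$ of the entries
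\begin{equation}
\mbox{density of tight lists with this shape and }\mathcal F\;\le\;M^{O(k+1)}\,\mathbb P(\mathcal F).
\label{eq:list}
\end{equation}
For arbitrary lists there is an extra factor $M^{2\tau}$.

Under $\mathbb P$, each entry has conditional density at most $1$ given the earlier ones. By
Eq.~(\ref{eq:lens}), it is a defect with conditional probability at most $M^2\ee^{-c_0d}$. Tight
lists with $k$ defects thus have density at most $M^{O(k+1)}\ee^{-c_0dk}$, and all tight lists
together have density at most $M^{O(1)}$. Cycles having a tight list with more than $K$ defects, or
any list with more than $K+g$ defects, are negligible. We discard them.

Finally, let $k\le K$ and take $n\ge4K$ edges of the tree, with vectors $\xi_i$. At least $n/2$ of
them have density $f$. For any given signs, and any vector $v$ independent of these edges,
Eq.~(\ref{eq:sup}) gives
\begin{equation}
\mathbb P\Big(\Big|v+\sum\pm\xi_i\Big|\le4R\Big)\le(4R)^d(2\ee/n)^{d/2}\le(100/n)^{d/2}.
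\label{eq:return}
\end{equation}

\subsection{Cycles that repeat a site}

A \emph{loop} is a stretch $X_s,\dots,X_{s+m}=X_s$ with no other repetition. Its length $m$ is at
least $g$. The next lemma rules out a cycle that circles the same ring several times with small
variations.

\textbf{Lemma 3.} \emph{If some site $x$ belongs to every loop of a cycle, the cycle is simple.}

\emph{Proof.} No site is repeated between consecutive visits to $x$, since that would give a loop
avoiding $x$. Consider consecutive excursions from $x$, starting at times $s<s'$, and suppose they
first differ at their $i$th step. The site $X_{s+i}$ is not visited strictly between times $s+i$ and
$s'+i$. As $s'-s\ge g$, it is an allowed choice for $X_{s'+i}$. So the second excursion takes a
strictly shorter $i$th step. Whenever the excursion changes, its sequence of step lengths therefore
decreases lexicographically. By periodicity it never changes. $\square$

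\textbf{Lemma 4.} \emph{The density of non-simple cycles with at most $M$ sites is negligible if
$\tau\to\infty$. If $\tau$ is constant, it is at most $\ee^{-cd}\lambda_g^{d/2}$ for some $c>0$.}

\emph{Proof.} Take a complete record, so that $|S|\le4K$. Enlarge its tree by attaching each
unrecorded site, as a leaf, to a defect within distance $R$. A \emph{chord} is a step of the cycle
that is not an edge of the enlarged tree. By (ii) and the skipping rule, every chord has an end in
$S$. So a loop has at most $8K$ chords.

Let $T_\chi$ be the set of edges of the tree path joining the ends of a chord $\chi$. After at most two
attached leaves are removed, this path joins entries within $3R$ of each other, so
Eq.~(\ref{eq:return}) applies to it. The tree edges of a loop are exactly those lying in $T_\chi$ for
an odd number of its chords $\chi$. In particular, a loop of length $m$ has a chord with
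\begin{equation}
|T_\chi|\ge m/(8K)-1 .
\label{eq:chord}
\end{equation}

\emph{Case $\tau\to\infty$.} Let $n=\lfloor g/(100K^2)\rfloor=g^{1-o(1)}$, and call $\chi$ \emph{long}
if $|T_\chi|\ge n$. We claim that there are long chords $\chi,\chi'$ with
$|T_{\chi'}\setminus T_\chi|\ge n$. Suppose not. Then the paths of any two long chords differ in fewer
than $2n$ edges. A loop with an even number of long chords would have length at most $8K(n+1)<g$, so
every loop has an odd number of them.

Choose $\chi_0$ with $|T_{\chi_0}|\ge g/(8K)-1$. Two paths in a tree meet in a path, so the path of
every long chord contains all of $T_{\chi_0}$ except at most $n$ edges at each end. The paths of the
other chords stay within tree distance $n$ of $S$, and together cover at most $8Kn$ edges of
$T_{\chi_0}$. Since $2n+8Kn<g/(8K)-1$, some edge lies on the paths of all long chords and of no other
chord. By parity it belongs to every loop, contradicting Lemma~3.

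The claim gives two constraints. Apply Eq.~(\ref{eq:return}) first to $T_{\chi'}\setminus T_\chi$,
given all other edges, and then to $T_\chi$. By Eq.~(\ref{eq:list}), the density is at most
$M^{O(K)}[100/(n-2)]^d=g^{-d+o(d)}$.

\emph{Case $\tau$ constant.} Now $K$ is constant. By Eqs.~(\ref{eq:list})--(\ref{eq:chord}), cycles
with a loop longer than a suitable constant $m_0$ are negligible. For the others, start the record
at the beginning of a loop, of length $m\in[g,m_0]$. The loop determines the cycle and
$\lambda_m\le\lambda_g$. So by Eq.~(\ref{eq:gauss2}) we may assume that its sides are at least $\delta$
and its diagonals exceed $R$. Its vertices are then $z_0,\dots,z_{m-1}$.

If there were no further entries, no visit could be skipped. The walker would then circle this
polygon, and the cycle would be simple. So there are further entries, and by (i) the last is a
defect. The edge densities under $\mathbb P$ are at most $1$, so Eqs.~(\ref{eq:gauss1})
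and~(\ref{eq:list}) bound the density by $\ee^{o(d)}\lambda_m^{d/2}\ee^{-c_0d}$. $\square$

\subsection{Long cycles}

\textbf{Lemma 5.} \emph{The density of cycles with more than $M$ sites is negligible.}

\emph{Proof.} A skipped site is among the $\tau+1$ nearest neighbors of an entry, so $q$ entries
account for at most $gq$ visited sites. From any starting time the record therefore reaches
$\ell^3$ entries. Of these, at most $3(K+g)+2$ are in $S$. So there is a \emph{run} of $4L+1$
consecutive entries outside $S$. By (i) they are visited at consecutive times $b,\dots,b+4L$, and by
(ii) the time $b+\tau$ is fresh.

Thus at most $g\ell^3\le M$ sites are visited between consecutive fresh times. A cycle with more
than $g^d$ sites has at least $g^d/M$ fresh times per period, each starting a different tight list.
Such cycles have density at most $M^{O(1)}g^{-d}$, so we may assume that there are at most $g^d$ sites.

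Consider times $t_0\le t_1<t_2$ such that $t_0$ is fresh, $|X_{t_1}-X_{t_2}|\le2R$, and at least $L$
distinct sites are visited during $[t_1,t_2]$. A full period provides such a triple. Choose one that
minimizes $t_2-t_0$, and start the record at $t_0$.

\emph{Case 1: fewer than $\ell^3$ entries are made by time $t_2$.} They form a tight list. By
Eqs.~(\ref{eq:list}) and~(\ref{eq:return}), apart from a negligible class, any two entries within
$4R$ of each other are at tree distance less than $\ell$.

Delete the skipped visits from $X_{t_1},\dots,X_{t_2}$. The remaining walk visits at least $(L-1)/g$
entries, and its ends are at tree distance less than $\ell$. Each of its steps that is not a tree edge
has an end in $S$ and spans tree distance less than $\ell$. A tree ball of radius $3\ell$ has at most
$(K+1)(6\ell+1)$ entries. Since $L=\ell^2\gg gK^2\ell$, the walk visits an entry $z_j$ at tree distance
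more than $3\ell$ from $S$ and from its own starting point.

Removing the path $z_{j-\ell},\dots,z_{j+\ell}$ cuts the tree in two. The walk starts and ends in the
same part, and can pass between the parts only along this path. It enters the path and cannot reverse
inside it, so it crosses the path in both directions.

We have thus found sites $y_0,\dots,y_\ell$, mutually at least $\delta$ apart, that the cycle traverses
both ways. They determine the cycle. Put $v_i=|y_{i+1}-y_i|^d$. For $0<i<\ell$, the ball about $y_i$ of
measure $\max(v_{i-1},v_i)$ is swept in one of the two traversals. These balls contain at most $2\tau$
other sites in all, namely those remembered when the traversals begin. By Eq.~(\ref{eq:lens}), the
density is at most
\[
2(1+\ell^2)^{2\tau}\int_{\mathbb R_+^\ell}\ee^{-\sum_i\max(v_{i-1},v_i)}\,\dd v
\le8(1+\ell^2)^{2\tau}(2/3)^{\ell/2-2},
\]
which is negligible. For the last inequality, write $2\max(v,v')=v+v'+|v-v'|$, keep the absolute values
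only for disjoint pairs of interior variables, and use $\langle\ee^{-|E-E'|/2}\rangle=2/3$ for
independent unit exponentials.

\emph{Case 2: at least $\ell^3$ entries are made by time $t_2$.} The first $\ell^3$ entries contain a
run, with $t_0<b$ and $b+4L\le t_2$. As $b+\tau$ is fresh, minimality forces $t_1<b+\tau$. Cut the list
at $z=X_s$, where $s=b+2L$, and call the entries before $z$ \emph{old}. Let $U$ refer to this shorter
list, which is tight.

For $s<n\le s+L$, the site $X_n$ is farther than $R$ from all old entries, by (ii). For $s+L\le n<t_2$
it is farther than $2R$ from them, by minimality. So $X_{s+1},\dots,X_{t_2}$ avoid both $U$ and the old
entries. The $\tau$ sites preceding $X_s$ are old. Therefore $X_s,\dots,X_{t_2}$ is the beginning of
the walk $W$ started at $z$ with empty memory, in the landscape from which the old entries and the
other sites of $U$ (except $z$) have been removed.

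Let $X_{t_2}$ be the $n$th distinct site of $W$, so that $n\le g^d$. Then:
\begin{itemize}
\item This site is within $3R$ of an entry $z_i$ recorded by time $t_1$. The tree distance from $z_i$
to $z$ is at least $L$.
\item The balls swept by $W$ before it reaches this site meet $U$ in measure at most $1$. Indeed, only
those centered at $X_s,\dots,X_{s+L-1}$ can meet $U$. These centers are not defects, so
Eq.~(\ref{eq:lens}) applies.
\end{itemize}

Fix the entries, $i$ and $n$, and let $\mathcal E$ be the event that $W$ has these two properties. It
depends only on the Poisson process outside $U$. So its probability enters the derivation of
Eq.~(\ref{eq:list}) as an independent factor. Given $\mathcal E$, an independent Poisson process in $U$
misses the swept balls with probability at least $1/\ee$, and adding it then leaves this part of $W$
unchanged. Consequently
\[
{\rm Prob}(\mathcal E)\le\ee\,{\rm Prob}\big(Y_n\mbox{ exists and }|z+Y_n-z_i|\le3R\big),
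\]
where $Y_n$ is the $n$th distinct site of a tourist walk from the origin in an independent landscape.
Average over the entries, using Eq.~(\ref{eq:return}) with $v=Y_n$, and sum over shapes, $i$ and $n$.
The density is at most $g^dM^{O(K)}(100/L)^{d/2}$, which is negligible. $\square$

\emph{Proof of Theorem 2.} Cycles with $p<2g$ are simple, so Lemma~2 gives Eq.~(\ref{eq:main}) for them.
If $\tau\to\infty$ and $p\le\tau^{2-\varepsilon}$, Eq.~(\ref{eq:sup}) gives
$\Lambda(p)\ge g^{-d+\varepsilon d/2}$. By Lemma~4 the non-simple cycles then contribute $o(\Lambda(p))$.
For Eq.~(\ref{eq:total}), sum Lemma~2 over $g\le p\le M$. The cycles of Lemmas~4 and~5 contribute
$o(\Lambda(g))$, and so does $\sum_{p>M}\Lambda(p)$. $\square$

\section{Conclusion}
\label{sec:conclusion}

We have examined three proposals of Ref.~\cite{kinouchi} in the infinite Poisson landscape. The
scaling with $p/\tau$ holds in high dimension for $d\ll\tau=\ee^{o(d)}$, with the explicit function
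of Eq.~(\ref{eq:collapse}). The Gaussian cutoff fails in every dimension $d\ge2$, where the far tail
is exponential. The exponent in high dimension is $1+d/2$ rather than $1$. A network that looks like
a random link network to the tourist is therefore not behaving like a high dimensional landscape of
unlimited size, and a benchmark should specify both $N$ and $d$.

Theorem~2 concerns a joint limit. We have not proved the scaling as $\tau\to\infty$ at fixed $d$, nor
derived the planar exponent $2.6$, which may well describe intermediate periods. Both questions seem
to require control of the walk with infinite memory, for which it is not even known whether all sites
are visited when $d\ge2$ \cite{bcgt,bfl}. The period at which the power law gives way to the
exponential tail of Theorem~1 also remains to be located.

\end{document}
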